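\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Sharp bounds for directed graphs\\ without rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Babi\'nski, Grzesik and Prorok proved that three directed graphs on the same $n$ vertices, each with at least $\frac59n^2$ edges, contain a rainbow directed triangle. We extend this to graphs of arbitrary sizes: if they have $e_1,e_2,e_3$ edges and no such triangle, then $\sum_{i<j}\sqrt{\max\{e_i+e_j-n^2,0\}}\le n$. This is asymptotically optimal for all lower bounds on the pairwise sums, and it gives the asymptotically sharp estimate $e_1e_2e_3\le\frac3{16}n^6$. For every large $n$ we find the exact maximum of $\min_i e_i$, and we show that the extremal construction is unique when $3$ divides $n$. We also prove that for transitive triangles the possible edge densities are the same as in the undirected problem.
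\end{abstract}

\section{Introduction}

By Mantel's theorem, a graph with $n$ vertices and more than $n^2/4$ edges contains a triangle. In the rainbow form of this problem one is given graphs $G_1,\ldots,G_c$ on the same vertices, regarded as colors, and looks for a triangle whose edges come from three different graphs. The case $c\ge4$ was settled by Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV}, and the case $c=3$ by Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v S\'amal~\cite{ADGMS}. Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR} then found all triples of edge densities that force a rainbow triangle. Their result also answers the question, studied in~\cite{Fra,FGH}, of how large the product of the three numbers of edges can be.

The directed problem was introduced by Babi\'nski, Grzesik and Prorok~\cite{BGP}; see~\cite{GGPP} for its analogue for stars. For $c\ge4$ they obtained the threshold $n^2/2$, which is exact for even~$n$. For three colors they proved that a rainbow directed triangle exists if $e(G_i)\ge\frac59n^2$ for all $i$, and more generally if $e(G_i)+e(G_j)\ge\frac{10}9n^2$ for all $i\ne j$. Their proof is computer-assisted, and the bound is optimal up to a linear term. We strengthen this theorem in two ways, by allowing unequal bounds and by determining the exact threshold. No computer is needed in our proofs.

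The relevant construction comes from~\cite{BGP}, where it is used with equal parts. Given a partition $A_1,A_2,A_3$ of the vertices, let $T(A_1,A_2,A_3)$ consist of all edges inside $A_k$ in the two colors other than $k$, and all edges from $A_k$ to $A_l$ in all three colors whenever $k<l$. It has no rainbow directed triangle, and for $\{i,j,k\}=\{1,2,3\}$ it satisfies
\begin{equation}\label{eq:T}
e(G_i)+e(G_j)=n(n-1)+|A_k|(|A_k|-1).
\end{equation}
Our first result shows that no other construction has asymptotically larger pairwise sums. We write $a_+=\max\{a,0\}$.

\begin{theorem}\label{thm:main}
If directed graphs $G_1,G_2,G_3$ on the same $n$ vertices have no rainbow directed triangle, then
\[\sum_{1\le i<j\le3}\sqrt{\big(e(G_i)+e(G_j)-n^2\big)_+}\le n.\]
\end{theorem}

Conversely, whenever $\sum_{i<j}\sqrt{(\sigma_{ij}-1)_+}\le1$, equation~\eqref{eq:T} gives a construction with $e(G_i)+e(G_j)\ge\sigma_{ij}n^2-O(n)$ for all $i<j$. Thus the problem for pairwise sums is solved in the whole range. The value $\frac{10}9$ corresponds to the symmetric point.

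Call $(\alpha_1,\alpha_2,\alpha_3)\in[0,1]^3$ \emph{attainable} if there is a sequence of triples of directed graphs on $n\to\infty$ vertices with no rainbow directed triangle and with $e(G_i)=(\alpha_i+o(1))n^2$.

\begin{corollary}\label{cor:region}
Suppose that $\alpha_i+\alpha_j\ge1$ for all $i\ne j$. Then $(\alpha_1,\alpha_2,\alpha_3)$ is attainable if and only if $\sum_{i<j}\sqrt{\alpha_i+\alpha_j-1}\le1$.
\end{corollary}

Taking $A_1$ empty and the other two parts equal gives the densities $(\frac34,\frac12,\frac12)$. This turns out to be asymptotically optimal for the product.

\begin{corollary}\label{cor:product}
Under the assumptions of Theorem~\ref{thm:main}, we have $e(G_1)e(G_2)e(G_3)\le\frac3{16}n^6$.
\end{corollary}

For the exact result write $n=3m+r$ with $r\in\{0,1,2\}$. Start with three parts of size $m$ and add $r$ vertices, each sending edges of all colors to all three parts. If $r=2$, join the two new vertices in both directions in every color. No new directed triangle arises, and each color has
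\[f(n)=\binom n2+\binom m2+\Big\lfloor\frac r2\Big\rfloor\]
edges. In particular, $f(n)=\frac59n^2-\frac23n$ when $3$ divides $n$.

\begin{theorem}\label{thm:exact}
Let $n$ be sufficiently large. If directed graphs $G_1,G_2,G_3$ on the same $n$ vertices have no rainbow directed triangle, then $\min_ie(G_i)\le f(n)$. If $3$ divides $n$, then equality holds only for $T(A_1,A_2,A_3)$ with equal parts, up to permuting the colors.
\end{theorem}

Some lower bound on $n$ is necessary. For example, three copies of $K_{5,5}$ with edges in both directions have $50$ edges each, while $f(10)=48$.

It is natural to hope that Theorem~\ref{thm:main} describes all attainable triples, without the assumption in Corollary~\ref{cor:region}. This is false: as soon as two densities sum to less than $1$, the answer is given by a different formula. Take disjoint sets $U$ and $U'$ of about $\alpha_2n$ and $\alpha_3n$ vertices. Let $G_2$ consist of all edges starting in $U$, let $G_3$ consist of all edges ending in $U'$, and let $G_1$ consist of all edges except those from $U'$ to $U$.

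\begin{theorem}\label{thm:sparse}
For every $x\in(0,1)$ there is $\delta>0$ with the following property. If $|\alpha_2-x|<\delta$, $|\alpha_3-(1-x)|<\delta$ and $\alpha_2+\alpha_3\le1$, then $(\alpha_1,\alpha_2,\alpha_3)$ is attainable if and only if $\alpha_1\le1-\alpha_2\alpha_3$.
\end{theorem}

At $\alpha_1=1-\alpha_2\alpha_3$ the normalized sum in Theorem~\ref{thm:main} is $\sqrt{\alpha_2(1-\alpha_3)}+\sqrt{\alpha_3(1-\alpha_2)}$, which is less than $1$ when $\alpha_2+\alpha_3<1$. The new formula does not hold everywhere either, since $(1,\frac14,\frac14)$ is attainable. We do not determine all attainable triples in which two densities sum to less than $1$.

For transitive triangles we obtain the full range. In~\cite{BGP} the symmetric bound was deduced from the undirected theorem of~\cite{ADGMS}. The following reduction preserves each density separately.

\begin{theorem}\label{thm:transitive}
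If directed graphs $G_1,\ldots,G_c$ on the same $n$ vertices have no rainbow transitive triangle, then there are undirected graphs $H_1,\ldots,H_c$ on $2n$ vertices with no rainbow triangle and with $e(H_i)=2e(G_i)$ for every $i$.
\end{theorem}

Section~\ref{sec:prelim} contains the notation and a compression lemma, which is our main tool. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:main}. In Section~\ref{sec:exact} we prove a version of Theorem~\ref{thm:exact} for pairwise sums. Sections~\ref{sec:sparse} and~\ref{sec:transitive} contain the proofs of Theorems~\ref{thm:sparse} and~\ref{thm:transitive}.

\section{Notation and Preliminaries}\label{sec:prelim}

Directed graphs have no loops, but may contain both $uv$ and $vu$. In the proofs it is important to allow loops as well. A \emph{system} on $V=[n]=\{1,\ldots,n\}$ is a triple $G=(G_1,G_2,G_3)$ of subsets of $V\times V$. The elements of $G_i$ are the edges of color $i$. We put $e_i=|G_i|$ and $e(G)=e_1+e_2+e_3$. Unless stated otherwise, $i,j,k$ denote the three colors in some order.

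A \emph{rainbow walk} consists of edges $xy\in G_i$, $yz\in G_j$ and $zx\in G_k$, where $x,y,z$ need not be distinct. A system without rainbow walks is \emph{free}. A loopless system is free exactly when it has no rainbow directed triangle. A system is \emph{monotone} if $xy\in G_i$ implies $x'y'\in G_i$ for all $x'\le x$ and $y'\ge y$. We also put
\[F_k(G)=e_i+e_j-n(n-1),\]
so that $F_k(T(A_1,A_2,A_3))=|A_k|(|A_k|-1)$.

The operation below is a relative of the shifting of Erd\H os, Ko and Rado~\cite{EKR} and of the graph transformation of Kelmans~\cite{Kel}. It moves tails and heads of edges in opposite directions.

\begin{lemma}\label{lem:compress}
Every free system can be turned into a monotone one by finitely many steps, each of which changes only edges incident with two vertices, preserves $e_1,e_2,e_3$, and keeps the system free.
\end{lemma}

\begin{proof}
Fix $u<v$ and let $P=\{u,v\}$. For each color $i$ and each $w\notin P$ do the following. If exactly one of $uw,vw$ is in $G_i$, replace it by $uw$. If exactly one of $wu,wv$ is in $G_i$, replace it by $wv$.

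It remains to replace $K_i=G_i\cap P^2$ by a set $K_i'$ of the same size. For sizes $0,1,3,4$ we take $\emptyset$, $\{uv\}$, $\{uu,uv,vv\}$ and $P^2$, respectively. A set of size two is a \emph{row} $\{x\}\times P$, a \emph{column} $P\times\{x\}$, or a \emph{permutation} of $P$. A row is replaced by $\{uu,uv\}$, a column by $\{uv,vv\}$, and a permutation by one of these two sets.

We first show that these choices can be made so that no rainbow walk lies inside $P$. We may assume that all $K_i$ are nonempty. If $K_i=P^2$, then no head of an edge of $K_j$ is a tail of an edge of $K_k$, and vice versa. Hence $|K_j|=|K_k|=1$ and $K'_j=K'_k=\{uv\}$, so there is no rainbow walk. Otherwise $vu$ belongs to no $K'_i$, and we only have to avoid three loops at one vertex. This is automatic if some $K_i$ has size one, so suppose that all sizes are two or three.

If each $K_i$ contained a row $\{x_i\}\times P$, then $x_1,x_2,x_3$ would give a rainbow walk. So some color contains no row, and similarly some color contains no column. If these colors can be chosen distinct, we give the first one $\{uv,vv\}$ and the second one $\{uu,uv\}$, as required. If not, then one set, say $K_1$, is a permutation $\varphi$, and $|K_2|=|K_3|=3$. Three of the four pairs $(x,z)\in P^2$ satisfy $\varphi(x)z\in K_2$, and three satisfy $zx\in K_3$. This gives a rainbow walk in $G$, a contradiction.

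Now consider other walks in the new system. A new edge $wu$ with $w\notin P$ means that both $wu$ and $wv$ were present in that color, while a new edge $uw$ means that at least one of $uw,vw$ was present. For $v$ the roles are reversed. Therefore a rainbow walk visiting $P$ once yields a rainbow walk in $G$. The same holds for a walk $x,y,w$ with $xy\in K_i'$ and $w\notin P$, provided that $K_i$ contains a suitable replacement for $xy$. For $xy=uv$ any edge of $K_i$ will do, and for $xy=vu$ we have $K_i=P^2$. For $xy=uu$ we need an edge with a prescribed head, which exists because $K_i$ contains a row or is a permutation. The case $xy=vv$ is symmetric. Thus the new system is free.

Every step that changes the system increases $\sum_i\sum_{xy\in G_i}(y-x)$. Hence we eventually reach a system that is unchanged for every pair $u<v$, and such a system is monotone.
\end{proof}

\section{Rainbow directed triangles and unequal densities}\label{sec:main}

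For a system $G$ and $\{i,j,k\}=[3]$ with $i<j$, define
\[D_k=\{(x,y):xy\in G_i,\ yx\in G_j\},\qquad N_k=\{(x,y):xy\notin G_i,\ yx\notin G_j\}.\]
Then
\begin{equation}\label{eq:DN}
e_i+e_j-n^2=|D_k|-|N_k|.
\end{equation}
By Lemma~\ref{lem:compress}, Theorem~\ref{thm:main} is a consequence of the following statement.

\begin{theorem}\label{thm:monotone}
Every monotone free system satisfies $\sqrt{|D_1|}+\sqrt{|D_2|}+\sqrt{|D_3|}\le n$.
\end{theorem}

\begin{proof}
We classify the vertices by their loops. No vertex has loops in all three colors. Let $X_k$ be the set of vertices with loops in both colors other than $k$, and let $Y_i$ be the set of vertices whose only loop has color $i$. Write $x_k=|X_k|$ and $y_i=|Y_i|$. By monotonicity,
\begin{equation}\label{eq:back}
\text{if $u\le v$ and $vu\in G_i$, then $[u,v]^2\subseteq G_i$.}
\end{equation}

Say that $u$ and $v$ are \emph{$k$-linked} if $(u,v)$ or $(v,u)$ is in $D_k$. Two such vertices have no loop of color $k$, and by~\eqref{eq:back} they have loops of a common color. So both lie in $X_k\cup Y_i$, or both lie in $X_k\cup Y_j$. Moreover, if $u\le v$ are $k$-linked and one of them is in $Y_i$, then $vu\notin G_j$, and therefore
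\begin{equation}\label{eq:link}
u<v,\qquad uv\in G_j,\qquad vu\in G_i.
\end{equation}
Such a pair contributes exactly one element to $D_k$.

For $i\ne k$, let $\ell_{ik}$ be the number of $k$-linked pairs inside $Y_i$, and let $d_{ik}$ be the largest number of vertices of $Y_i$ that are $k$-linked to a single vertex of $V$. Put $\theta_{ik}=\max\{d_{ik}/2,\sqrt{\ell_{ik}}\}$. Then
\begin{equation}\label{eq:Dk}
|D_k|\le x_k^2+x_k(d_{ik}+d_{jk})+\ell_{ik}+\ell_{jk}\le(x_k+\theta_{ik}+\theta_{jk})^2.
\end{equation}
The next two claims bound $\theta_{ij}+\theta_{ik}$.

\begin{claim}\label{cla:degree}
We have $\sqrt{\ell_{ij}}+d_{ik}/2\le y_i$.
\end{claim}

\begin{proof}
Let $z$ be $k$-linked to $d=d_{ik}$ vertices of $Y_i$, of which $a$ precede $z$ and $d-a$ follow $z$. By~\eqref{eq:link}, an edge of color $k$ inside either group would form a rainbow walk with $z$. Hence at least
\begin{equation}\label{eq:missing}
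\binom a2+\binom{d-a}2\ge\frac{d^2}4-\frac d2
\end{equation}
pairs in $Y_i$ carry no edge of color $k$. These pairs are not $j$-linked, so
\[\ell_{ij}\le\binom{y_i}2-\frac{d^2}4+\frac d2\le\frac{y_i^2}2-\frac{d^2}4=\Big(y_i-\frac d2\Big)^2-\frac{(y_i-d)^2}2.\qedhere\]
\end{proof}

\begin{claim}\label{cla:mantel}
We have $\sqrt{\ell_{ij}}+\sqrt{\ell_{ik}}\le y_i$.
\end{claim}

\begin{proof}
Give a pair in $Y_i$ weight $1$ for being $j$-linked and a further weight $1$ for being $k$-linked. We show that any $y$ vertices of $Y_i$ span weight at most $y^2/2$. The claim then follows from the Cauchy--Schwarz inequality.

Suppose that all three pairs among $u<v<w$ have positive weight and two of them have weight $2$. By~\eqref{eq:link}, $wu\in G_i$, each of $uv,vw$ has color $j$ or $k$, and at least one of them has both colors. This gives a rainbow walk. Consequently, every other vertex is joined to a pair of weight $2$ with total weight at most $2$.

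We now follow the inductive proof of Mantel's theorem. If no pair has weight $2$, the total is at most $\binom y2$. Otherwise we remove such a pair and obtain the bound $2+2(y-2)+(y-2)^2/2=y^2/2$.
\end{proof}

The two claims and the bounds $d_{ij},d_{ik}\le y_i$ give $\theta_{ij}+\theta_{ik}\le y_i$. Taking square roots in~\eqref{eq:Dk} and summing, we get $\sum_k\sqrt{|D_k|}\le\sum_kx_k+\sum_iy_i\le n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
Necessity follows from Theorem~\ref{thm:main}. For sufficiency take $T(A_1,A_2,A_3)$ with $|A_k|=\lfloor n\sqrt{\alpha_i+\alpha_j-1}\rfloor$. Add the remaining vertices one by one, each sending edges of all colors to all vertices already present. This creates no directed triangle and does not change any $F_k$. So the pairwise sums of the densities tend to $\alpha_i+\alpha_j$, and these sums determine the densities.
\end{proof}

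\begin{proof}[Proof of Corollary~\ref{cor:product}]
Let $\alpha_i=e_i/n^2$ and assume that $\alpha_1\ge\alpha_2\ge\alpha_3>0$. If $\alpha_1+\alpha_3\le1$, then $\alpha_1\alpha_2\alpha_3\le\alpha_1^2(1-\alpha_1)\le\frac4{27}$. So let $\alpha_1+\alpha_3>1$. If $\alpha_2+\alpha_3<1$, move the triple in the direction $(-1,1,1)$ until $\alpha_2+\alpha_3=1$. This preserves the inequality of Theorem~\ref{thm:main}, and it increases the product because $\alpha_1$ stays the largest entry.

Now put $\xi_k=\sqrt{\alpha_i+\alpha_j-1}$, so that $\xi_1\le\xi_2\le\xi_3$ and $2\alpha_i=1+\xi_j^2+\xi_k^2-\xi_i^2$. After increasing $\alpha_1$ we may assume that $\xi_1+\xi_2+\xi_3=1$. If $\xi_1\ge\frac14$, then $\sum_k\xi_k^2\le\frac38$, and the AM--GM inequality bounds the product by $(\frac9{16})^3<\frac3{16}$. Otherwise let $p=\xi_1<\frac14$, $d=\xi_3-\xi_2$, $L=\frac32-p-\frac12p^2$ and $K=(1+p^2)^2$. Since $L(1-p)^2>\frac{351}{512}>\frac K2$ and $K\le1+\frac23p$, we obtain
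\[8\alpha_1\alpha_2\alpha_3=\Big(L+\frac{d^2}2\Big)\big(K-(1-p)^2d^2\big)\le LK\le\frac32\Big(1-\frac23p\Big)\Big(1+\frac23p\Big)\le\frac32.\qedhere\]
\end{proof}

We will also need the structure of monotone systems that are close to equality. From now on, asymptotic notation refers to sequences of systems with $n\to\infty$.

\begin{lemma}\label{lem:stable}
Fix $\xi_1,\xi_2,\xi_3\ge0$ with sum $1$. Let $G$ be monotone and free, with $e_i+e_j\ge(1+\xi_k^2-o(1))n^2$ for every $k$. Then there are disjoint intervals $J_k$ of sizes $(\xi_k+o(1))n$ such that $J_k$ spans all edges of the colors other than $k$ and no edge of color $k$. Between two of these intervals, $G$ has all edges from the earlier one to the later one and no others.
\end{lemma}

\begin{proof}
We use the notation from the proof of Theorem~\ref{thm:monotone}. That theorem and~\eqref{eq:DN} give $|D_k|=(\xi_k^2+o(1))n^2$ and $|N_k|=o(n^2)$. A pair $u<v$ counted in~\eqref{eq:missing} has $uv\notin G_k$, and $vu\notin G_j$ by~\eqref{eq:back}, so it contributes to $N_i$. Hence $d_{ik}=o(n)$. Since $\ell_{ik}\le nd_{ik}$, also $\theta_{ik}=o(n)$. Now~\eqref{eq:Dk} shows that $x_k=(\xi_k+o(1))n$ and that $D_k$ contains all but $o(n^2)$ elements of $X_k^2$.

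If $\xi_k=0$, take $J_k=\emptyset$. Otherwise there are $u<v$ with $(u,v),(v,u)\in D_k$ such that $J_k=[u,v]$ contains all but $o(n)$ vertices of $X_k$. By~\eqref{eq:back}, $J_k$ is complete in the colors other than $k$. So $J_k\subseteq X_k$, and it spans no edge of color $k$. If $x<y$ lie in different intervals, then each color appears as a loop at $x$ or at $y$, so $xy$ has all colors by monotonicity. An edge $yx$ would form a rainbow walk with $xy$ and a loop at $x$.
\end{proof}

\section{Rainbow directed triangles and the exact bound}\label{sec:exact}

As in~\cite{BGP}, it is enough to bound the sums of two colors. The following statement implies Theorem~\ref{thm:exact}.

\begin{theorem}\label{thm:pairs}
Let $n=3m+r$ be sufficiently large, where $r\in\{0,1,2\}$. Every loopless free system $G$ on $n$ vertices satisfies
\[\min_kF_k(G)\le m(m-1)+2\lfloor r/2\rfloor.\]
For $r=0$, equality holds only for $T(A_1,A_2,A_3)$ with equal parts, up to permuting the colors.
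\end{theorem}

The proof follows the stability method of Simonovits~\cite{Sim}. We start by listing the ways in which a vertex can be attached to $T(A_1,A_2,A_3)$.

A \emph{slot} is a triple $(\pm,i,l)$ with $i,l\in[3]$. At a vertex $v$, edges of color $i$ from $v$ to the $l$-th part use the slot $(+,i,l)$, and edges of color $i$ from that part to $v$ use the slot $(-,i,l)$. Slots $(+,i,l)$ and $(-,j,l')$ \emph{conflict} if $i\ne j$ and the construction has the edges of the third color from part $l$ to part $l'$. A set of slots without conflicts is \emph{admissible}. We describe a set of slots by the sets $I_l$ and $O_l$ of its incoming and outgoing colors at part $l$. It is admissible exactly when
\begin{itemize}
\item[(i)] if $I_l$ and $O_l$ are nonempty, then $l\notin I_l\cup O_l$ or $I_l=O_l=\{l\}$;
\item[(ii)] if $l<l'$ and $O_l$ and $I_{l'}$ are nonempty, then they are the same one-element set.
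\end{itemize}

Call part $l$ \emph{incoming} if $(I_l,O_l)=([3],\emptyset)$, and \emph{outgoing} if $(I_l,O_l)=(\emptyset,[3])$. The following sets are admissible.
\begin{itemize}
\item The set $\rho_l$ used by a vertex of $A_l$. Here $I_l=O_l=[3]\setminus\{l\}$, earlier parts are incoming and later parts are outgoing. It has $10$ slots, and two different sets $\rho_l$ share at most $7$ slots.
\item The four \emph{neutral} sets, in which an initial segment of the parts is incoming and the other parts are outgoing. They have three slots of each color.
\item The two \emph{mixed} sets, one for each $l\in\{1,2\}$. Let $c$ be the color outside $\{l,l+1\}$, called \emph{special}. Then $I_l=[3]\setminus\{l\}$, $O_l=I_{l+1}=\{c\}$ and $O_{l+1}=[3]\setminus\{l+1\}$. Part $c$ is incoming if $c=1$ and outgoing if $c=3$. There are five slots of color $c$ and two of each other color.
\end{itemize}

\begin{lemma}\label{lem:slots}
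An admissible set that is not contained in any $\rho_l$ has at most three slots at each part. If it has nine slots, then it is neutral or mixed.
\end{lemma}

\begin{proof}
If there are at least four slots at part $l$, then (i) gives $I_l=O_l=[3]\setminus\{l\}$, and (ii) shows that the set is contained in $\rho_l$. Suppose now that every part has three slots. By (ii), the parts with $|I_l|\ge2$ precede those with $|O_l|\ge2$. Moreover, only the last part of the first kind can have $O_l\ne\emptyset$, and only the first part of the second kind can have $I_l\ne\emptyset$. If neither happens, the set is neutral. If exactly one happens, at part $l$, the set is contained in $\rho_l$ by (i). If both happen, it is mixed by (i) and (ii).
\end{proof}

In particular, all the listed sets are maximal, and the only admissible sets with at least ten slots are $\rho_1,\rho_2,\rho_3$.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
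For a loopless system $G$, let $\Delta(G)$ be the least number of edges that must be added or deleted to obtain some $T(A_1,A_2,A_3)$, up to permuting the colors. We first study an arbitrary sequence of loopless free systems such that
\begin{equation}\label{eq:near}
F_k(G)\ge n^2/9-O(n)\text{ for every $k$},\qquad \Delta(G)=o(n^2).
\end{equation}
Rename the colors so that $T=T(A_1,A_2,A_3)$ is a closest construction, and put $\Lambda=\Delta(G)+n$. By~\eqref{eq:T} we have $|A_k|^2\ge n^2/9-O(\Lambda)$ for every $k$, so $|A_k|=n/3+O(\Lambda/n)$.

Let $\tau=n^{4/5}\Lambda^{1/10}=o(n)$. A vertex is \emph{good} if it is incident with fewer than $\tau$ edges on which $G$ and $T$ differ, and \emph{bad} otherwise. The number $q$ of bad vertices is at most $2\Lambda/\tau$, so $q^2=o(\Lambda)$. The \emph{pattern} $\pi(v)$ of a vertex $v$ is the set of slots used by at least $2\tau$ edges between $v$ and good vertices. Observe that
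\begin{equation}\label{eq:extend}
\text{if an edge between $v$ and a good vertex uses $\sigma$, then $\pi(v)\cup\{\sigma\}$ is admissible.}
\end{equation}
Indeed, a good vertex misses fewer than $\tau$ edges of $T$, so a conflict of $\sigma$ with a slot of $\pi(v)$ would give a rainbow directed triangle. The same argument shows that $\pi(v)$ itself is admissible. In particular, good vertices of $A_l$ have pattern $\rho_l$.

Let $B_l$ be the set of vertices with $\pi(v)\subseteq\rho_l$ and $|\pi(v)|\ge9$, and call these vertices \emph{regular}. Let $S$ be the set of the remaining vertices. Write $b_l=|B_l|$ and $s=|S|\le q$. The sets $A_l$ and $B_l$ have the same good vertices, and from now on slots refer to the parts $B_l$. Let $T'=T(B_1,B_2,B_3)$, and let $\mu$ be the number of edges of $T'$ missing from $G$. By~\eqref{eq:extend} and Lemma~\ref{lem:slots}, every edge of $G-S$ outside $T'$ joins two bad vertices. Finally, the number $\deg v$ of edges at a vertex $v$ is at most $|\pi(v)|n/3+o(n)$, and $|\pi(v)|\le9$ for $v\in S$.

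\begin{claim}\label{cla:local}
Under assumption~\eqref{eq:near} we have $\Delta(G)=O(n)$ and
\begin{equation}\label{eq:budget}
\mu+\sum_{v\in S}\Big(\frac{10}3n-\deg v\Big)\le\frac53n^2-2n-e(G)+o(\Lambda).
\end{equation}
\end{claim}

\begin{proof}
The numbers $b_l$ sum to $n-s$ and differ from their mean by $O(q+\Lambda/n)$. Hence $\sum_lb_l^2=(n-s)^2/3+o(\Lambda)$, and
\[e(T')=3\binom{n-s}2+\sum_l\binom{b_l}2=\frac53n^2-2n-\frac{10}3sn+o(\Lambda).\]
Together with $e(G)\le e(T')-\mu+3q^2+\sum_{v\in S}\deg v$, this gives~\eqref{eq:budget}. Its right side is at most $O(n)+o(\Lambda)$, and each term of the sum on the left is at least $n/4$. Therefore $\Delta(G)\le\mu+3q^2+6sn\le O(n)+o(\Lambda)$, which yields $\Lambda=O(n)$.
\end{proof}

Suppose now that the theorem fails for infinitely many $n$, and let $G$ run through counterexamples. Then $F_k(G)\ge m(m-1)$ for every $k$.

\begin{claim}
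We have $\Delta(G)=O(n)$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:compress} to $G$, and then delete the loops from each system in the resulting chain. All systems obtained are free and satisfy the first condition in~\eqref{eq:near}, and $\Delta$ changes by at most $12n$ in each step. The last system has $\Delta=o(n^2)$ by Lemma~\ref{lem:stable}, hence $\Delta=O(n)$ by Claim~\ref{cla:local}. If $\Delta(G)>n^{3/2}$ for infinitely many $n$, then for these $n$ some system in the chain has $n^{3/2}<\Delta\le n^{3/2}+12n$. This contradicts Claim~\ref{cla:local}. So $\Delta(G)\le n^{3/2}$ for large $n$, and Claim~\ref{cla:local} applies to $G$.
\end{proof}

We may thus use all the above notation for $G$, with $\tau=\Theta(n^{9/10})$ and $q=O(n^{1/10})$. Write $b_l=m+t_l$, so that $t_l=O(n^{1/10})$ and $\sum_lt_l=r-s$. Since
\[e(G)\ge3\binom n2+3\binom m2=\frac53n^2-2n-\frac{rn}3+O(1),\]
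inequality~\eqref{eq:budget} becomes
\begin{equation}\label{eq:budget2}
\mu+\sum_{v\in S}\Big(\frac{10}3n-\deg v\Big)\le\frac{rn}3+o(n).
\end{equation}
A regular vertex with nine slots is bad and misses $n/3-o(n)$ edges of $T'$ joining it to good vertices. Consequently,
\begin{equation}\label{eq:deficit}
\sum_{v\in V}(10-|\pi(v)|)\le r.
\end{equation}

Attaching a vertex to $T'$ by all edges in the slots of a neutral set does not change any $F_k$. For a mixed set with special color $c$ and other colors $i,j$,
\begin{equation}\label{eq:mixed}
\text{$F_i$ increases by $b_i$,\quad $F_j$ increases by $b_j$,\quad $F_c$ decreases by $b_i+b_j$.}
\end{equation}

\begin{claim}\label{cla:eight}
Some vertex has a pattern with at most eight slots.
\end{claim}

\begin{proof}
Otherwise all patterns in $S$ are neutral or mixed, and $s\le r$. Form a system $R$ by attaching each $v\in S$ to $T'$ by all edges in the slots of $\pi(v)$. If $s=2$, add also one edge of each color between the two vertices of $S$. Call the edges of $G$ outside $R$ \emph{extra}. By~\eqref{eq:extend} they join bad vertices, so there are $O(n^{1/5})$ of them. Hence $F_k(R)\ge m(m-1)-o(n)$ for all $k$.

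We show that $F_k(R)=m(m-1)$ for some $k$. The value $F_k(R)$ is $b_k(b_k-1)=m(m-1)+2t_km+o(n)$, modified according to~\eqref{eq:mixed} for each mixed pattern. There are four cases.
\begin{itemize}
\item There is no mixed pattern. Then all $t_k\ge0$ and their sum is at most $2$, so some $t_k$ is zero.
\item There is one, with special color $c$. Then $t_c\ge1$ and $t_i,t_j\ge0$. The sum is at most $1$, so these are equalities, and $F_c(R)=m(m+1)-2m=m(m-1)$.
\item There are two, with the same special color $c$. Then $t_c\ge2$ and $t_i,t_j\ge-1$. The sum is $0$, so these are equalities, and $F_i(R)=(m-1)(m-2)+2(m-1)=m(m-1)$.
\item There are two, with different special colors. Then $t_1,t_3\ge1$ and $t_2\ge-1$, which is impossible as the sum is $0$.
\end{itemize}
Fix such a $k$. As $F_k(G)\ge F_k(R)$, only $O(n^{1/5})$ edges of $R$ in the colors other than $k$ are missing from $G$.

Consider an extra edge $vu$ of color $i\ne k$ with $u\in B_l$. By Lemma~\ref{lem:slots}, its slot $(+,i,l)$ conflicts with some $(-,g,l')\in\pi(v)$. Let $h$ be the color other than $i$ and $g$, so that $(+,h,l')\in\rho_l$. Suppose that this slot belongs to $\pi(u)$. Among the good vertices of $B_{l'}$, at least $2\tau$ send an edge of color $g$ to $v$, and at least $2\tau$ receive an edge of color $h$ from $u$. One of $g,h$ differs from $k$, so one of these two sets omits only $O(n^{1/5})$ good vertices of $B_{l'}$. The sets therefore intersect, giving a rainbow directed triangle. Hence $\pi(u)$ lacks a slot of $\rho_l$ with sign $+$. Symmetrically, a regular tail of an extra edge of color other than $k$ lacks a slot with sign $-$.

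So both ends of every extra edge of color other than $k$ have patterns with nine slots. By~\eqref{eq:deficit}, such edges exist only if $r=2$, and they all join the same two vertices. If one of these vertices is regular, it lacks only one slot, so all these edges have the same direction. If both are in $S$, then $R$ already has one edge of each color between them. In either case there are at most two such edges, and $F_k(G)\le m(m-1)+2\lfloor r/2\rfloor$.

If $r=0$, then $S=\emptyset$ and $t_1=t_2=t_3=0$, so the argument applies to every $k$. Then $G\subseteq T'$, and counting edges gives $G=T'$. Thus $G$ is not a counterexample.
\end{proof}

Let $v$ be the vertex from Claim~\ref{cla:eight} and let $\pi=\pi(v)$. By~\eqref{eq:deficit} we have $r=2$, $|\pi|=8$ and $S=\{v\}$. By~\eqref{eq:budget2}, $\mu=o(n)$ and each slot of $\pi$ is used by $n/3-o(n)$ edges at $v$. An edge of $G-v$ outside $T'$ would, by the maximality of the sets $\rho_l$, force $n/3-o(n)$ edges of $T'$ to be missing. So $G-v\subseteq T'$. For the same reason, $\pi\cup\{\sigma\}$ is admissible for every slot $\sigma$ used at $v$.

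Let $n_k$ be the number of slots of color $k$ in $\pi$. Then
\[F_k(G)=m(m-1)+(2t_k+2-n_k)m+o(n).\]
The three integers $2t_k+2-n_k$ are nonnegative and sum to $2+6-8=0$. Hence $n_k=2t_k+2$. In particular, each $n_k$ is even and $-1\le t_k\le2$.

If all slots used at $v$ belonged to one set $\rho_l$, then $G$ would be contained in some $T(A_1',A_2',A_3')$ on $3m+2$ vertices. One part has size at most $m$, so $G$ would not be a counterexample. Two cases remain.

Suppose first that only slots of $\pi$ are used at $v$. By Lemma~\ref{lem:slots}, $\pi$ has two slots at one part, say $B_l$, and three at each other part. As $\sum_kt_k=1$ and $-1\le t_k\le2$,
\[\sum_kF_k(G)\le\sum_kb_k(b_k-1)-2b_l=3m(m-1)+\sum_kt_k(t_k-1)-2t_l\le3m(m-1)+6.\]
So some $F_k(G)$ is at most $m(m-1)+2$, a contradiction.

Suppose finally that some slot outside $\pi$ is used. For each such slot $\sigma$, the admissible set $\pi\cup\{\sigma\}$ has an even number of slots in two of the colors, so it is not neutral. Since $\pi$ lies in at most one $\rho_l$, we can choose $\sigma$ so that $\pi\cup\{\sigma\}$ is mixed. By parity, its special color $c$ is the color of $\sigma$. Thus $t_c=1$ and the other two numbers $t_k$ are zero. Attaching $v$ to $T'$ by all edges of this mixed set gives a system $R$ with $F_c(R)=m(m-1)$.

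Fix an edge of $G$ between $v$ and a vertex $u$ that uses $\sigma$. Every edge of $G$ outside $R$ joins $v$ to some vertex $w$. Its slot conflicts with the maximal set $\pi\cup\{\sigma\}$ but not with $\pi$, so it conflicts with $\sigma$. Hence this edge has direction opposite to $\sigma$ and color other than $c$. At most two such edges have $w=u$. Each of the others forces an edge of $T'$ between $u$ and $w$, of color other than $c$, to be missing from $G$, and these missing edges are distinct. Therefore $F_c(G)\le m(m-1)+2$, which is the final contradiction.
\end{proof}

\section{Rainbow directed triangles and two sparser colors}\label{sec:sparse}

Here we cross the boundary of the range covered by Corollary~\ref{cor:region}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
In the construction preceding the theorem, an edge of color $3$ cannot be followed by an edge of color $2$. A path colored $2,3$ leads from $U$ to $U'$, so it cannot be closed in color $1$. Hence all triples with $\alpha_1\le1-\alpha_2\alpha_3$ are attainable.

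If the converse fails for every $\delta$, there is a sequence of free systems for which
\[\beta=e_2/n^2\to x,\qquad\gamma=e_3/n^2\to1-x,\qquad t=1-e_1/n^2<\beta\gamma.\]
By deleting edges of color $1$ we may assume that $t\to x(1-x)$, and by Lemma~\ref{lem:compress} that the systems are monotone. Lemma~\ref{lem:stable} with $(\xi_1,\xi_2,\xi_3)=(0,1-x,x)$ gives intervals $J_2$ and $J_3$ covering all but $o(n)$ vertices. Reversing all edges and the order if necessary, we assume that $J_3$ precedes $J_2$.

Let $W=\{(y,z):zy\notin G_1\}$, so that $|W|=tn^2$. For a vertex $v$, let $P_v$ be its in-neighborhood in $G_2$ and $Q_v$ its out-neighborhood in $G_3$. These are an initial and a final segment of $V$, and $P_v\times Q_v\subseteq W$. The function $p(v)=|P_v|/n$ is nondecreasing and $q(v)=|Q_v|/n$ is nonincreasing. On $J_2\cup J_3$ they equal $x+o(1)$ and $1-x+o(1)$. So the same holds for their values $p_0,q_0$ at $v_0=\lceil n/2\rceil$, and $E=t-p_0q_0=o(1)$. The sets
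\[W_1=W\cap\big(P_{v_0}\times(V\setminus Q_{v_0})\big),\qquad W_2=W\cap\big((V\setminus P_{v_0})\times Q_{v_0}\big)\]
satisfy $|W_1|+|W_2|\le En^2$. Define $h(v)=q_0(p(v)-p_0)+p_0(q(v)-q_0)$.

\begin{claim}
There is a constant $\kappa<1$ such that $\sum_{v<v_0}h(v)\le\kappa|W_1|/n$ and $\sum_{v>v_0}h(v)\le\kappa|W_2|/n$ for large $n$.
\end{claim}

\begin{proof}
We prove the first inequality. The second follows by reversing the edges and the order and exchanging colors $2$ and $3$. Put $\varepsilon=x(1-x)/4$. Let $W'$ consist of the pairs in $W_1$ whose second entry is among the $\lfloor\varepsilon n\rfloor$ vertices immediately before $Q_{v_0}$. It suffices to consider vertices $v<v_0$ with $h(v)>0$. They satisfy $p(v)\le p_0$ and $q(v)>q_0$.

If $q(v)\le q_0+\varepsilon$, then $h(v)>0$ gives $p(v)\ge p_0(1-\varepsilon/q_0)\ge\frac23p_0$. Since $P_v\times(Q_v\setminus Q_{v_0})\subseteq W'$, we get
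\[h(v)\le\tfrac32p(v)(q(v)-q_0)\le\tfrac32|W'|/n^2.\]
There are at most $n/2$ such vertices, so they contribute at most $\frac34|W'|/n$.

If $q(v)>q_0+\varepsilon$, then $v$ precedes $J_3$, so $v\in P_{v_0}$. Also, $v$ sends an edge of color $3$ to a vertex of $J_3$, which sends edges of color $2$ to all of $J_2\cup J_3$. Hence $\{v\}\times(J_2\cup J_3)\subseteq W$, and $v$ is the first entry of at least $(x-\varepsilon-o(1))n$ pairs in $W_1\setminus W'$. On the other hand, $h(v)\le p_0(1-q_0)=x^2+o(1)$. Thus any $\kappa$ with $\max\{\frac34,\frac{x^2}{x-\varepsilon}\}<\kappa<1$ works.
\end{proof}

The average of $h$ is $q_0\beta+p_0\gamma-2p_0q_0$, and by the claim it is at most $\kappa E$. For large $n$ the AM--GM inequality now gives
\[\beta\gamma\le\frac{(2p_0q_0+\kappa E)^2}{4p_0q_0}=p_0q_0+\kappa E+O(E^2)\le p_0q_0+E=t,\]
a contradiction.
\end{proof}

\section{Rainbow transitive triangles}\label{sec:transitive}

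A transitive triangle consists of edges $uv$, $vw$ and $uw$. Here it is enough to split every vertex in two.

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Replace each $v\in[n]$ by two vertices $v^+$ and $v^-$. For $u<v$, join $u^+$ in $H_i$ to both copies of $v$ if $uv\in E(G_i)$, and join $u^-$ in $H_i$ to both copies of $v$ if $vu\in E(G_i)$. Then $e(H_i)=2e(G_i)$.

A rainbow triangle in these graphs consists of copies of three vertices $u<v<w$, and it gives a rainbow orientation of the triangle $uvw$ in $G_1,\ldots,G_c$. Both edges at $u$ leave $u$ if the copy used is $u^+$, and both enter $u$ if it is $u^-$. In either case the orientation is transitive, a contradiction.
\end{proof}

The density $e(H_i)/\frac{(2n)^2}2$ equals $e(G_i)/n^2$. Conversely, replacing each undirected edge by two opposite edges preserves densities and creates no rainbow triangle. So, for any number of colors, the limiting densities of directed graphs without a rainbow transitive triangle are exactly those of undirected graphs without a rainbow triangle. For three colors the latter are described completely in~\cite{FMR}.

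\end{document}
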